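\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\rest}{\upharpoonright}
\newcommand{\fin}{\mathsf{FIN}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}

\title[The hierarchy of sequential compactness in ZFC]{The hierarchy of infinite dimensional sequential compactness is strict in ZFC}
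\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in \ZFC{} that for each countable ordinal $\alpha\geq2$ there is a compact Hausdorff Fr\'echet space that is $\cB$-sequentially compact exactly when the barrier $\cB$ has uniform rank less than $\alpha$. This removes the hypothesis $\bb=\cc$ from a theorem of Corral, Guzm\'an, L\'opez-Callejas, Memarpanahi, Szeptycki and Todor\v{c}evi\'c. It also gives a \ZFC{} example of an almost disjoint family that is Fr\'echet and $\alpha_3$ but not bisequential. We then disprove, again in \ZFC, their conjecture that $\cB$-sequentially compact spaces are $\rho_u(\cB)$-sequentially compact. The least uniform rank at which it fails is $\w\cdot2$.
\end{abstract}

\maketitle

\section{Introduction}

M. Boja\'nczyk, E. Kopczy\'nski and S. Toru\'nczyk \cite{BKT} proved a topological form of Ramsey's theorem: a map from $[\w]^2$ into a compact metric space converges on the pairs of some infinite set. W. Kubi\'s and P. Szeptycki \cite{KS} studied the spaces in which this holds for $[\w]^n$, and in \cite{six} the family $[\w]^n$ was replaced by an arbitrary barrier $\cB$. A map $g:\cB\to X$ \emph{converges on} an infinite set $M$ to $x\in X$ if for each neighborhood $U$ of $x$ there is $n$ such that $g(b)\in U$ for all $b\in\cB$ contained in $M\setminus n$. The space $X$ is \emph{$\cB$-sequentially compact} if every $g:\cB\to X$ converges on some infinite set. It is \emph{$\alpha$-sequentially compact} if this holds for all barriers of rank $\alpha$.

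These classes decrease as $\alpha$ grows, and the basic problem is whether they are distinct. The first two were separated in \ZFC{} in \cite{KS}, where the other finite levels were separated under \textsf{CH}. C. Corral, O. Guzm\'an and C. L\'opez-Callejas \cite{CGL} separated the finite levels under each of the assumptions $\bb=\cc$, $\diamondsuit(\bb)+\mathfrak d=\w_1$ and $\mathfrak s=\bb$. The main theorem of \cite{six} separates all countable levels under $\bb=\cc$. As far as we know, no \ZFC{} example of a $2$-sequentially compact Hausdorff space that is not $3$-sequentially compact has been given. Related separation problems are treated through the Kat\v etov order in \cite{FKK}, and \ZFC{} examples for the barrier versions of countable compactness appear in \cite{RST}.

\vspace{2mm}

Our aim is to solve the problem with no additional axiom and for all barriers, uniform or not. Let $\rho_u(\cB)$ be the least rank of a restriction of $\cB$ to an infinite set. The main result, Theorem \ref{main}, is the following.

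\begin{quote}
\emph{For every $2\leq\alpha<\w_1$ there is a compact Hausdorff Fr\'echet space that is $\cB$-sequentially compact if and only if $\rho_u(\cB)<\alpha$.}
\end{quote}

Section \ref{barriers} contains the facts about barriers that we need. There we decide when $\fin^\cC\leq_K\cG_c(\cB)$ for uniform $\cC$ and arbitrary $\cB$.

In Section \ref{colorings} we construct $\bb$ many colorings of finite sets with a guessing property. They take the place of the hypothesis $\bb=\cc$. The proof uses Shelah's club guessing when $\bb>\w_1$, and an idea from Todor\v{c}evi\'c's square-bracket operation \cite{Tod} when $\bb=\w_1$.

In Section \ref{examples} we build a single almost disjoint family whose subfamilies give the examples for all $\alpha\geq3$. It is arranged in layers along an unbounded family of functions, an idea that goes back to B. Balcar and P. Vojt\'a\v s \cite{BV}. One of the subfamilies is Fr\'echet and $\alpha_3$ but not bisequential. Such families were obtained under extra assumptions in \cite{CH}, and their existence in \ZFC{} is recorded as open in \cite[Section 5]{six}.

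Section \ref{nonuniform} deals with Conjecture 3.8 of \cite{six}, which says that $\cB$-sequential compactness implies $\rho_u(\cB)$-sequential compactness. We prove it for $\rho_u(\cB)<\w\cdot2$ and give a \ZFC{} counterexample with $\rho_u(\cB)=\w\cdot2$.

Finite subsets of $\w$ are listed increasingly, $t=\{t_0,t_1,\dots\}$, and $s\sqsubseteq t$ means that $s$ is an initial segment of $t$. We write $M/s$ for the set of elements of $M$ above all elements of $s$. For the cardinals $\bb$ and $\mathfrak h$ see \cite{Blass}. If $\cA$ is an almost disjoint family on a countable set $N$, then $\Psi(\cA)=N\cup\cA$ is the space in which the points of $N$ are isolated and the basic neighborhoods of $A\in\cA$ are the sets $\{A\}\cup(A\setminus F)$ with $F$ finite. Its one-point compactification $\cF(\cA)=\Psi(\cA)\cup\{\infty\}$ is the \emph{Franklin space} of $\cA$. It is compact, Hausdorff and sequentially compact. Results of \cite{six} are quoted with the numbering of the arXiv version.

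\section{Barriers and the Kat\v etov order}\label{barriers}

For $P\subseteq[\w]^{<\w}$, $M\subseteq\w$ and $s\in[\w]^{<\w}$ let
\[
P|M=\{t\in P:t\subseteq M\},\qquad P[s]=\{t\setminus s:s\sqsubseteq t\in P\},
\]
and write $P[m]$ for $P[\{m\}]$. A \emph{barrier} on an infinite set $E\subseteq\w$ is a $\subseteq$-antichain $\cB\subseteq[E]^{<\w}$ that contains an initial segment of each infinite subset of $E$. The letter $M$ always denotes an infinite subset of the set on which the relevant barrier lives. The barrier $\{\emptyset\}$ is admitted only as the base of inductions.

The initial segments of members of $\cB$ form a well-founded tree $T(\cB)$. Its rank function is
\[
\rho_\cB(s)=\sup\{\rho_\cB(s\cup\{m\})+1:m\in E/s,\ s\cup\{m\}\in T(\cB)\},
\]
and $\rho(\cB)=\rho_\cB(\emptyset)$. The barrier is \emph{uniform} if for each $s\in T(\cB)\setminus\cB$ the sequence $\langle\rho_\cB(s\cup\{m\}):m\in E/s\rangle$ is constant or increasing. In that case the supremum above can be computed along any infinite subset of $E/s$, so restrictions of $\cB$ are uniform of the same rank. There are uniform barriers of every countable rank, and every barrier has a uniform restriction \cite{AT}. Hence
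\[
\rho_u(\cB)=\min_M\rho(\cB|M)
\]
agrees with the \emph{uniform rank} of \cite{six}. We use the next two theorems throughout.

\begin{thm}[Nash-Williams \cite{NW}]
Every coloring of a barrier $\cB$ with finitely many colors is constant on some $\cB|M$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.2]{six}}]\label{character}
A sequentially compact space of character less than $\bb$ is $\cB$-sequentially compact for every barrier $\cB$.
\end{thm}

The following is a version of \cite[Lemma 2.18]{six}.

\begin{lem}\label{compare}
Let $\cB$ be a barrier and $\cD$ a barrier on $\w$ with $\rho(\cD)<\rho_u(\cB)$. Every $M$ has an infinite subset $M'$ such that each member of $\cB|M'$ has an initial segment in $\cD$.
\end{lem}

\begin{proof}
Otherwise Nash-Williams' theorem gives $M'$ such that no member of $\cB|M'$ has an initial segment in $\cD$. Then $T(\cB|M')\subseteq T(\cD)$, so $\rho(\cB|M')\leq\rho(\cD)$, a contradiction.
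\end{proof}

\begin{dfn}
For $h\in\w^\w$, a finite set $t$ is \emph{$h$-sparse} if $h(i)<j$ whenever $i<j$ are in $t$. A family $P\subseteq[\w]^{<\w}$ is \emph{rich} if for all $h\in\w^\w$ and $n\in\w$ it has an $h$-sparse member contained in $\w\setminus n$. Otherwise $P$ is \emph{small}.
\end{dfn}

The small families form an ideal. Every barrier is rich, including $\{\emptyset\}$.

\begin{lem}\label{fubini}
If $\emptyset\notin P$, then $P$ is rich if and only if $P[m]$ is rich for infinitely many $m$.
\end{lem}

\begin{proof}
If $P[m]$ is rich and $t\in P[m]$ is $h$-sparse and lies above $h(m)$, then $\{m\}\cup t$ is an $h$-sparse member of $P$. This gives one direction. Now suppose that for each $m\geq n$ the pair $(h_m,n_m)$ witnesses that $P[m]$ is small. Choose $h$ with $h(i)\geq\max\{h_m(i),n_m\}$ whenever $n\leq m\leq i$. Then $(h,n)$ witnesses that $P$ is small.
\end{proof}

By this lemma, the small subsets of a barrier $\cC$ are the members of the Fubini ideal $\fin^\cC$ of \cite{six}. The ideal $\cG_c(\cB)$ consists of the subsets of $\cB$ that contain no $\cB|M$. So the Kat\v etov inequality $\fin^\cC\leq_K\cG_c(\cB)$ says that there is $\pi:\cB\to\cC$ such that $\pi[\cB|M]$ is rich for every $M$.

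To analyze such maps we extend them to the inner nodes of the tree.

\begin{lem}\label{limits}
Let $\pi:\cB\to\cC$ be a map between barriers. There are $M$ and $\hat\pi:T(\cB|M)\to T(\cC)$, agreeing with $\pi$ on $\cB|M$, with the following properties. Here $d(s)=\hat\pi(s)\setminus\hat\pi(s\setminus\{\max s\})$ for $s\neq\emptyset$.
\begin{enumerate}
\item[(a)] If $s\sqsubseteq s'$, then $\hat\pi(s)\sqsubseteq\hat\pi(s')$.
\item[(b)] Each $n\in\w$ belongs to $d(s)$ for only finitely many $s$.
\end{enumerate}
Both properties persist when $M$ is replaced by an infinite subset.
\end{lem}

\begin{proof}
The tree $T(\cC)$ has no infinite branch, so it is a closed subset of the Cantor space $\cP(\w)$. Fix a nonprincipal ultrafilter $\cU$ on the set where $\cB$ lives. By recursion on rank, let $\hat\pi(s)=\pi(s)$ for $s\in\cB$ and $\hat\pi(s)=\lim_{m\to\cU}\hat\pi(s\cup\{m\})$ for $s\in T(\cB)\setminus\cB$. Choose $m_0<m_1<\cdots$ so that for every $s\subseteq\{m_j:j<i\}$ in $T(\cB)\setminus\cB$, the sets $\hat\pi(s\cup\{m_i\})$ and $\hat\pi(s)$ agree up to and including $\max(\hat\pi(s)\cup\{i\})$. Then $M=\{m_i:i\in\w\}$ works.
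\end{proof}

We shall also apply the lemma to maps $u:\cB\to\w$, identifying $\w$ with $[\w]^1$. If $\hat u(\emptyset)\neq\emptyset$, then $u$ is constant on $\cB|M$. Otherwise each $b\in\cB|M$ has an initial segment $s$ with $d(s)=\{u(b)\}$.

\begin{lem}\label{dichotomy}
Let $\pi:\cB\to\cC$ with $\cC$ uniform. We can choose $M$ and $\hat\pi$ as in Lemma \ref{limits} so that one of the following holds.
\begin{enumerate}
\item $\pi[\cB|M]$ is small.
\item $\hat\pi(\emptyset)=\emptyset$, every $d(s)$ has at most one element, and $\rho_\cC(\hat\pi(s))\leq\rho_{\cB|M}(s)$ for all $s\in T(\cB|M)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\hat\pi(\emptyset)\neq\emptyset$, all members of $\pi[\cB|M]$ have the same minimum and (1) holds. So assume $\hat\pi(\emptyset)=\emptyset$. Shrink $M$ so that either every $b\in\cB|M$ has an initial segment $s$ with $|d(s)|\geq2$, or none has. In the first case, use (b) to choose $h$ with $h(n)\geq\max d(s)$ whenever $n\in d(s)$. No member of $\pi[\cB|M]$ is $h$-sparse, so (1) holds.

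In the second case we prove the inequality in (2) by induction on $\rho_{\cB|M}(s)$. It is trivial for $s\in\cB$. If $s\notin\cB$ and $d(s\cup\{m\})=\emptyset$ for some $m\in M/s$, it follows from the inequality for $s\cup\{m\}$. Otherwise $\hat\pi(s\cup\{m\})=\hat\pi(s)\cup\{u_m\}$ for all $m\in M/s$, and $u_m\to\infty$ by (b). Since $\cC$ is uniform,
\[
\rho_\cC(\hat\pi(s))=\sup_{m\in M/s}\big(\rho_\cC(\hat\pi(s\cup\{m\}))+1\big)\leq\rho_{\cB|M}(s).\qedhere
\]
\end{proof}

The forward implication of the next theorem is essentially \cite[Theorem 5.14]{six}. The converse is obtained there for uniform $\cB$ of the same rank as $\cC$, by an absoluteness argument. We need it for arbitrary $\cB$ and construct the map explicitly.

\begin{thm}\label{katetov}
Let $\cC$ be a uniform barrier and $\cB$ any barrier. Then $\fin^\cC\leq_K\cG_c(\cB)$ if and only if $\rho(\cC)\leq\rho_u(\cB)$.
\end{thm}

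\begin{proof}
If $\rho_u(\cB)<\rho(\cC)$, apply Lemma \ref{dichotomy} to a restriction of $\cB$ of rank $\rho_u(\cB)$. Alternative (2) fails at $s=\emptyset$, so (1) holds.

For the converse we define, by induction on $\alpha=\rho(\cC)$, a map $\pi_\cC:[\w]^{<\w}\to\cC$ such that $\pi_\cC[\cB]$ is rich for \emph{every} barrier $\cB$ with $\rho_u(\cB)\geq\alpha$. This suffices, since $\rho_u(\cB|M)\geq\rho_u(\cB)$. The case $\alpha=0$ is trivial. For $\alpha>0$, let $\cC$ live on $\{e_0<e_1<\cdots\}$, and put $\alpha_k=\rho(\cC[e_k])$ and $\pi_k=\pi_{\cC[e_k]}$. The value $\pi_\cC(\emptyset)$ is irrelevant. By Lemma \ref{fubini} it is enough to check that the section of $\pi_\cC[\cB]$ at $e_k$ is rich for infinitely many $k$.

Suppose that $\alpha=\beta+1$. For $m=\min b$ let $\pi_\cC(b)=\{e_m\}\cup\pi_m(b\setminus\{m\})$. Passing to a restriction, we may assume that $\cB$ is uniform on some $M$. For almost all $m\in M$ the barrier $\cB[m]$ is uniform of rank at least $\beta$, and then $\pi_m[\cB[m]]$ is rich, as required.

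Suppose that $\alpha$ is a limit. Fix uniform barriers $\cD_k$ on $\w$ of rank $\alpha_k+1$. Let $\kappa(b)$ be the largest $k$ such that $b\setminus k=\{m\in b:m\geq k\}$ has an initial segment in $\cD_k$, and let $\kappa(b)=0$ if there is no such $k$. Let $b^*$ be $b\setminus\kappa(b)$ with its least element removed, and put
\[
\pi_\cC(b)=\{e_{\kappa(b)}\}\cup\pi_{\kappa(b)}(b^*).
\]
Given $\cB$ with $\rho_u(\cB)\geq\alpha$, apply Lemma \ref{limits} to $\kappa\rest\cB$. By Lemma \ref{compare}, $\kappa$ is unbounded on $\cB|M$, so $\hat\kappa(\emptyset)=\emptyset$. Take $s\in T(\cB|M)$ of least rank with $\hat\kappa(s)=\emptyset$. Then $s\notin\cB$, and for each $m\in M/s$ the map $\kappa$ has a constant value $k_m$ on the members of $\cB|M$ that extend $s\cup\{m\}$. By (b), $k_m\to\infty$.

Fix $m$ such that $k=k_m$ is positive and above $s$. If $m\geq k$, let $p=s\cup\{m\}$. If $m<k$, then $s\cup\{m\}\notin\cB$, because $\kappa(b)=k$ implies $b\setminus k\neq\emptyset$. In this case let $p=s\cup\{m,m'\}$ for some $m'\in M\setminus k$. Either way $p\in T(\cB|M)$ and $p\setminus k=\{\max p\}$. Put $\cB'=(\cB|M)[p]$. For $c\in\cB'$ we have $\kappa(p\cup c)=k$ and $(p\cup c)^*=c$, and $c$ has an initial segment in $\cD_k[\max p]$. The latter barrier is uniform of rank $\alpha_k$, so $\rho_u(\cB')\geq\alpha_k$. Thus $\pi_k[\cB']$ is rich, and it is contained in the section of $\pi_\cC[\cB]$ at $e_k$.
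\end{proof}

\section{Colorings along an unbounded family}\label{colorings}

Fix an unbounded $<^*$-increasing sequence $\langle f_\xi:\xi<\bb\rangle$ of increasing functions in $\w^\w$. Recall that $\bb$ is regular and uncountable. Let
\[
W=\{t\in[\w]^{<\w}:|t|\geq3\},\qquad S=\{\delta<\bb:\operatorname{cf}(\delta)=\w\}.
\]

\begin{dfn}
A nonempty finite set $t$ is \emph{$\xi$-sparse} if it is $f_\xi$-sparse, and \emph{$\xi$-short} if $\max t\leq f_\xi(\min t)$. For a family $P$, let $P(\eta,\xi)$ be the set of members of $P$ that are $\eta$-sparse and $\xi$-short. A family of nonempty finite sets is \emph{high} if the minima of its members are unbounded.
\end{dfn}

A set with at least two elements cannot be both $\xi$-sparse and $\xi$-short. If $\eta<\xi$, then among sets with large enough minimum, $\xi$-sparse implies $\eta$-sparse and $\eta$-short implies $\xi$-short.

\begin{lem}\label{short}
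If $Y$ is high, then for all sufficiently large $\xi<\bb$ the $\xi$-short members of $Y$ form a high family.
\end{lem}

\begin{proof}
Pick $t^n\in Y$ with $\min t^n\geq n$. For all large $\xi$ there are infinitely many $n$ with $\max t^n\leq f_\xi(n)\leq f_\xi(\min t^n)$.
\end{proof}

\begin{thm}\label{guess}
There are maps $c_\delta:W\to\w$, for $\delta\in S$, with the following property. For every countable collection $\cP$ of rich subsets of $W$ there is $\delta\in S$ such that
\[
\{t\in P(\eta,\delta):c_\delta(t)=k\}\text{ is high for all }P\in\cP,\ \eta<\delta\text{ and }k\in\w.
\]
\end{thm}

\begin{proof}
\textbf{Case 1: $\bb\geq\w_2$.} By Shelah's club guessing theorem (\cite[Chapter III]{Sh}, see also \cite{AM}), we can choose for each $\delta\in S$ an increasing sequence $\langle\delta_j:j\in\w\rangle$ cofinal in $\delta$, in such a way that every club of $\bb$ contains one of these sequences. Fix $e:\w\to\w$ taking each value infinitely often. Let $c_\delta(t)=e(j)$ for the least $j$ such that $t$ is $\delta_{j+1}$-short, and $c_\delta(t)=0$ if there is no such $j$.

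Given $\cP$, Lemma \ref{short} yields a club $D\subseteq\bb$ such that $P(\eta,\gamma)$ is high whenever $P\in\cP$ and $\eta<\gamma\in D$. Take $\delta$ with all $\delta_j\in D$. Given $P$, $\eta$ and $k$, choose $j$ with $\delta_j>\eta$ and $e(j)=k$. The family $P(\delta_j,\delta_{j+1})$ is high. Any member $t$ of it with large minimum lies in $P(\eta,\delta)$ and is not $\delta_i$-short for any $i\leq j$. So $c_\delta(t)=k$.

\smallskip
\textbf{Case 2: $\bb=\w_1$.} Partition $\w_1$ into stationary sets $\Sigma_k$, $k\in\w$. For $\delta\in S$ fix an ordering $\prec$ of $\delta$ of type $\w$. Say that $\xi$ \emph{separates} $t\in W$ if
\[
t_1\leq f_\xi(t_0)\quad\text{and}\quad f_\xi(t_1)<t_2.
\]
Let $\xi(t)$ be the $\prec$-first ordinal below $\delta$ that separates $t$, and let
\[
\gamma(t)=\min\{\zeta:\zeta\prec\xi(t)\text{ and }\zeta>\xi(t)\}.
\]
Put $c_\delta(t)=k$ if $\gamma(t)\in\Sigma_k$, and $c_\delta(t)=0$ if $\gamma(t)$ is undefined.

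For a rich $P\subseteq W$ let $Q_P=\{q\in[\w]^2:P[q]\text{ is rich}\}$. By Lemma \ref{fubini}, $Q_P$ is rich. Let
\[
Y_P(\eta,\xi)=\{t\in P:\{t_0,t_1\}\in Q_P(\eta,\xi)\text{ and }t\setminus\{t_0\}\text{ is $\xi$-sparse}\}.
\]
By the definition of $Q_P$, every pair in $Q_P(\eta,\xi)$ extends to a member of $Y_P(\eta,\xi)$. So, given $\cP$, Lemma \ref{short} yields a club $D$ of limit ordinals $\gamma$ such that for all $P\in\cP$ and $\eta,\xi<\gamma$:
\begin{enumerate}
\item[(i)] $Q_P(\eta,\zeta)$ is high for some $\zeta<\gamma$;
\item[(ii)] if $Q_P(\eta,\xi)$ is high, so is the family of $\gamma$-short members of $Y_P(\eta,\xi)$.
\end{enumerate}
Let $\delta$ be a limit point of $D\cap\Sigma_k$ for every $k$. We show that $\delta$ works.

Fix $P\in\cP$, $\eta_0<\delta$ and $k$. Choose $\gamma\in D\cap\Sigma_k$ with $\eta_0<\gamma<\delta$. Choose $\eta\in(\eta_0,\gamma)$ larger than the finitely many $\zeta<\gamma$ with $\zeta\prec\gamma$. By (i), there is a $\prec$-first $\xi<\gamma$ such that $Q_P(\eta,\xi)$ is high. Necessarily $\xi>\eta$, and therefore $\gamma\prec\xi$. No $\zeta\prec\xi$ lies in the interval $(\xi,\gamma)$, since $Q_P(\eta,\zeta)$ would be high. Hence
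\begin{equation}\label{gamma}
\gamma=\min\{\zeta:\zeta\prec\xi\text{ and }\zeta>\xi\}.
\end{equation}

By (ii) there are $\gamma$-short $t\in Y_P(\eta,\xi)$ with $t_0$ as large as we like. For large $t_0$, such a $t$ belongs to $P(\eta_0,\delta)$, and it is separated by $\xi$. Consider one of the finitely many $\zeta\prec\xi$. If $\zeta<\gamma$, then $Q_P(\eta,\zeta)$ is not high, so $t_1>f_\zeta(t_0)$ for large $t_0$. If $\zeta\geq\gamma$, then $t_2\leq f_\gamma(t_0)\leq f_\zeta(t_1)$ for large $t_0$. In neither case does $\zeta$ separate $t$. Thus $\xi(t)=\xi$. By \eqref{gamma}, $\gamma(t)=\gamma$, and so $c_\delta(t)=k$.
\end{proof}

\section{\ZFC{} examples separating the classes of $\alpha$-sequentially compact spaces}\label{examples}

Say that a map $\pi$ defined on $\cB$ \emph{avoids} a set $A$ \emph{on} $M$ if $\pi[\cB|(M\setminus n)]\cap A$ is finite for some $n$. This property passes to infinite subsets of $M$. The next lemma is a variant of \cite[Proposition 5.8]{six}.

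\begin{lem}\label{few}
Let $\cA$ be an almost disjoint family on a countable set $N$ and let $\cB$ be a barrier. Suppose that for every $\pi:\cB\to N$ there is $M$ on which $\pi$ avoids all but fewer than $\bb$ members of $\cA$. Then $\cF(\cA)$ is $\cB$-sequentially compact.
\end{lem}

\begin{proof}
Given $g:\cB\to\cF(\cA)$, let $\pi:\cB\to N$ agree with $g$ wherever $g$ takes a value in $N$. Take $M$ as in the hypothesis, and let $\cA_0$ be the set of members of $\cA$ not avoided on $M$. Shrinking $M$, we may assume that $g[\cB|M]$ is either disjoint from $N$ or contained in $N$. In the first case $g[\cB|M]\cup\{\infty\}$ is a countable compact Hausdorff space, and Theorem \ref{character} applies.

In the second case $g=\pi$ on $\cB|M$. By Theorem \ref{character}, $g$ converges in $\cF(\cA_0)$ on some $M'\subseteq M$. A limit other than $\infty$ is also a limit in $\cF(\cA)$. If the limit is $\infty$, then each finite subset of $N$ and each member of $\cA_0$ is disjoint from some $g[\cB|(M'\setminus n)]$. The same then holds for the avoided members of $\cA$. So $g$ converges to $\infty$ in $\cF(\cA)$.
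\end{proof}

\begin{thm}\label{family}
There is an almost disjoint family $\cA$ on $W$ such that:
\begin{enumerate}
\item Every $A\in\cA$ is small, and for each $n$ only finitely many $t\in A$ have $\min t<n$.
\item For every sequence $\langle P_m:m\in\w\rangle$ of rich subsets of $W$ there is $A=\{t^m:m\in\w\}\in\cA$ with $t^m\in P_m$ for all $m$.
\item If $\cB$ is a barrier and $\pi:\cB\to W$ has small range, there is $M$ on which $\pi$ avoids all but at most one member of $\cA$.
\end{enumerate}
\end{thm}

\begin{proof}
Regard the maps $c_\delta$ of Theorem \ref{guess} as taking values in $2^{<\w}$. List all sequences of rich subsets of $W$ as $\langle P^x_m:m\in\w\rangle$, for $x\in2^\w$. For each $x$ let $\delta(x)$ be given by Theorem \ref{guess} for the collection $\{P^x_m:m\in\w\}$, and let $\langle\eta_j:j\in\w\rangle$ be increasing and cofinal in $\delta(x)$. Choose a $\delta(x)$-short $t^{x,m}\in P^x_m$ that is $\eta_j$-sparse for all $j\leq m$ and satisfies
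\[
\min t^{x,m}\geq m,\qquad c_{\delta(x)}(t^{x,m})=x\rest m.
\]
Let $A_x=\{t^{x,m}:m\in\w\}$ and $\cA=\{A_x:x\in2^\w\}$. Note that
\begin{itemize}
\item[$(*)$] all members of $A_x$ are $\delta(x)$-short, and for each $\eta<\delta(x)$ almost all of them are $\eta$-sparse.
\end{itemize}
Let $x\neq y$. If $\delta(x)\neq\delta(y)$, then $A_x\cap A_y$ is finite by $(*)$. If $\delta(x)=\delta(y)$, it is finite because the colors of its elements are common initial segments of $x$ and $y$. So $\cA$ is almost disjoint, and (1) and (2) are clear. We prove (3) in three steps.

\smallskip
\emph{Step 1: There are $M$ and $\gamma<\bb$ such that $\pi$ avoids on $M$ every $A_x$ with $\delta(x)>\gamma$.}

If $\min\pi(b)$ is bounded on some $\cB|M$, then by (1) $\pi$ avoids every member of $\cA$ on $M$. So assume that this never happens. Since the range of $\pi$ is small, Nash-Williams' theorem gives $h$ and $M$ such that no member of $\pi[\cB|M]$ is $h$-sparse. For $b\in\cB|M$ choose $u(b)\in\pi(b)$ such that some larger element of $\pi(b)$ is at most $h(u(b))$. Shrink $M$ by applying Lemma \ref{limits} to $u$. By our assumption $u$ is not constant on $\cB|M$, so $\hat u(\emptyset)=\emptyset$.

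For each $n$ use Lemma \ref{limits}(b) to choose $m_n\in M\setminus n$ such that the finite set
\[
F_n=\bigcup\{d(s\cup\{m_n\}):s\subseteq M\cap n,\ s\in T(\cB)\setminus\cB\}
\]
is contained in $\w\setminus n$. By unboundedness there is $\gamma<\bb$ such that $f_\gamma(n)$ bounds $h[F_n]$ for infinitely many $n$. Choose such numbers $n_0<n_1<\cdots$ with $m_{n_i}<n_{i+1}$, and let $M'=\{m_{n_i}:i\in\w\}$. If $b\in\cB|M'$, then $u(b)\in F_{n_i}$ for some $i$, so
\[
h(u(b))\leq f_\gamma(n_i)\leq f_\gamma(u(b)).
\]
Thus no member of $\pi[\cB|M']$ is $\gamma$-sparse. By $(*)$, the set $M'$ is as required.

\smallskip
\emph{Step 2: After shrinking $M$, all sets $A_x$ not avoided on $M$ have the same $\delta(x)$.}

For $\xi\leq\gamma$ let $B_\xi$ be the set of $\xi$-short members of $W$, and let $B_{-1}=\emptyset$ and $B_{\gamma+1}=W$. Only finitely many $\eta$-short sets have a given minimum, so $B_\eta\subseteq^*B_\xi$ for $\eta<\xi$. Topologize the disjoint union $Z$ of $W$ and $[0,\gamma+1]$ as in \cite{FR}: the points of $W$ are isolated, and the basic neighborhoods of $\xi$ are the sets
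\[
(\eta,\xi]\cup\big(B_\xi\setminus(B_\eta\cup F)\big),\qquad -1\leq\eta<\xi,\quad F\in[W]^{<\w}.
\]
The space $Z$ is Hausdorff and has character less than $\bb$. It is sequentially compact. Indeed, $[0,\gamma+1]$ carries the order topology, and if $Y\subseteq W$ is infinite and $\xi$ is least with $Y\cap B_\xi$ infinite, then $Y\cap B_\xi$ converges to $\xi$.

By Theorem \ref{character} we may assume that $\pi$ converges on $M$ to some $z\in Z$. If $\delta(x)\leq\gamma$, then $A_x$ converges to $\delta(x)$ by $(*)$. If also $\delta(x)\neq z$, disjoint neighborhoods of $\delta(x)$ and $z$ show that $\pi$ avoids $A_x$ on $M$.

\smallskip
\emph{Step 3.} Let $\delta$ be the common value from Step 2; if all sets are avoided, we are done. Shrink $M$ so that $c_\delta\circ\pi$ converges on $M$ to a point $y$ of the compact metrizable space $2^{\leq\w}$, with its usual topology. If $\delta(x)=\delta$, then $c_\delta(t^{x,m})\to x$. So $\pi$ avoids $A_x$ on $M$ unless $x=y$.
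\end{proof}

From now on $\cA$ is the family of Theorem \ref{family}. Recall that a space is $\alpha_3$ if, given sequences $L_n$ $(n\in\w)$ converging to a point, some sequence converging to that point meets infinitely many $L_n$ in an infinite set. A $2$-sequentially compact Franklin space is Fr\'echet and $\alpha_3$; see \cite{CGL} and \cite[Section 5]{six}.

\begin{thm}\label{main}
For every $2\leq\alpha<\w_1$ there is a Fr\'echet Franklin space $X_\alpha$ such that, for every barrier $\cB$,
\[
X_\alpha\text{ is $\cB$-sequentially compact}\iff\rho_u(\cB)<\alpha.
\]
In particular, $X_\alpha$ is $\beta$-sequentially compact for all $1\leq\beta<\alpha$ and is not $\alpha$-sequentially compact.
\end{thm}

\begin{proof}
Let $\alpha\geq3$. Take a uniform barrier $\cC$ of rank $\alpha$. By Nash-Williams' theorem we may pass to a restriction and assume $\cC\subseteq W$. Let $\cA_\cC=\{A\in\cA:A\subseteq\cC\}$, viewed as an almost disjoint family on $\cC$, and let $X_\alpha=\cF(\cA_\cC)$.

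Suppose that $\rho_u(\cB)<\alpha$ and $\pi:\cB\to\cC$. By Theorem \ref{katetov}, some $\pi[\cB|M]$ is small. Theorem \ref{family}(3), applied to $\cB|M$, verifies the hypothesis of Lemma \ref{few}. So $X_\alpha$ is $\cB$-sequentially compact. In particular it is $2$-sequentially compact, hence Fr\'echet.

Suppose that $\rho_u(\cB)\geq\alpha$. By Theorem \ref{katetov} there is $\pi:\cB\to\cC$ such that all the sets $\pi[\cB|M]$ are rich. Fix $M$ and let $P_m=\pi[\cB|(M\setminus m)]$. Every point of $X_\alpha$ other than $\infty$ has a neighborhood with small trace on $\cC$, so it is not a limit of $\pi$ on $M$. By Theorem \ref{family}(2), some $A\in\cA_\cC$ meets every $P_m$. So $\infty$ is not a limit either.

For $\alpha=2$, take the \ZFC{} example from \cite{CGL} of a Fr\'echet Franklin space that is not $2$-sequentially compact (see also \cite[Theorem 4.6]{six}). If $\rho_u(\cB)=1$, then some $\cB|M$ equals $[M]^1$, and sequential compactness suffices. If $\rho_u(\cB)\geq2$, then $\cB$ contains only finitely many singletons. A map $g$ on $[\w]^2$ that converges on no infinite set then gives such a map $b\mapsto g(\{b_0,b_1\})$ on $\cB$, defined arbitrarily on singletons.
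\end{proof}

We can now drop $\bb=\cc$ from \cite[Theorem 5.13]{six}.

\begin{coro}
If $\cB$ and $\cC$ are barriers with $\fin^\cC\not\leq_K\cG_c(\cB)$, then $\rho_u(\cB)<\rho_u(\cC)$. Whenever the latter inequality holds, there is a compact Hausdorff Fr\'echet space that is $\cB$-sequentially compact and not $\cC$-sequentially compact.
\end{coro}

\begin{proof}
Let $\cC|M$ be uniform of rank $\alpha=\rho_u(\cC)$. If $\alpha\leq\rho_u(\cB)$, Theorem \ref{katetov} gives a map $\cB\to\cC|M\subseteq\cC$ witnessing $\fin^\cC\leq_K\cG_c(\cB)$. For the second assertion take $X_\alpha$.
\end{proof}

\begin{coro}
There is an almost disjoint family whose Franklin space is Fr\'echet and $\alpha_3$ but not bisequential.
\end{coro}

\begin{proof}
The space $X_3$ is $2$-sequentially compact, so it is Fr\'echet and $\alpha_3$. Take an ultrafilter on $X_3$ that contains the underlying barrier $\cC$ and no small subset of $\cC$. It converges to $\infty$. By Theorem \ref{family}(2), any countably many of its members are all met by a single $A\in\cA_\cC$. So the neighborhood $X_3\setminus(\{A\}\cup A)$ of $\infty$ contains none of them.
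\end{proof}

\section{Non-uniform barriers}\label{nonuniform}

Theorem \ref{main} leaves open whether $\cB$-sequential compactness depends only on $\rho_u(\cB)$. This is what Conjecture 3.8 of \cite{six} amounts to. We begin with the range in which it is true.

\begin{propo}\label{positive}
Let $\cB$ be a barrier on $\w$ with $\rho_u(\cB)=\alpha$, and let $X$ be $\cB$-sequentially compact. Then $X$ is $\beta$-sequentially compact for all $1\leq\beta<\alpha$. If $\alpha<\w\cdot2$, it is also $\alpha$-sequentially compact.
\end{propo}

\begin{proof}
We use the following consequence of \cite[Theorem 3.4 and Corollary 3.5]{six}. Let $\cC$ be a uniform barrier on $\w$ and let $g\in\w^\w$ be finite-to-one and non-decreasing. Suppose that every infinite set has an infinite subset $M$ on which $g$ is injective and such that $g[b]$ has an initial segment in $\cC$ for all $b\in\cB|M$. Then $X$ is $\rho(\cC)$-sequentially compact.

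For $\beta<\alpha$, take the identity for $g$ and use Lemma \ref{compare}. If $\alpha$ is finite, the identity also works for $\cC=[\w]^\alpha$, by Nash-Williams' theorem.

Let $\alpha=\w+n$ and $\cC=\{t:|t|>n,\ |t|=t_n+n+1\}$, a uniform barrier of rank $\alpha$. By \cite[Lemma 2.9]{six}, no member of a barrier lying entirely above another member $a$ has fewer elements than $a$. If $\rho_\cB(s)$ is infinite, then $\cB[s]$ has members of arbitrarily large size. So we can choose $l_0<l_1<\cdots$ such that all members of $\cB[s]|(\w\setminus l_j)$ have more than $j$ elements whenever $s\subseteq j$ has infinite rank. Let $g=j$ on $[l_j,l_{j+1})$ and $g=0$ below $l_0$.

Since $\rho_u(\cB)=\w+n$, Ramsey's theorem gives, inside any infinite set, an $M$ all of whose $n$-element subsets are nodes of infinite rank. Shrink it so that $\min M\geq l_0$ and $g(m')>m$ for all $m<m'$ in $M$. Then $g$ is injective on $M$, and each $b\in\cB|M$ has more than $n+g(b_n)$ elements. So $g[b]$ has an initial segment in $\cC$.
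\end{proof}

We turn to the counterexample. The members of our barrier consist of two blocks. The length of the first block will be governed by colorings of all finite dimensions, so that no coloring of one fixed dimension can predict it.

Let $\langle\phi_m:m\in\w\rangle$ list the locally constant maps $2^\w\to2^\w$ whose values are eventually zero. The sets
\[
I_{x,n}=\{m:\phi_m(x)(n)=1\}\qquad(x\in2^\w,\ n\in\w)
\]
form an independent family: all their finite Boolean combinations are infinite. Define $\Phi:[\w]^{<\w}\to2^\w$ by letting $\Phi(\emptyset)$ be the zero sequence and $\Phi(\{m\}\cup t)=\phi_m(\Phi(t))$ for $m$ below $t$.

Let $\cK$ consist of $\emptyset$ and all $s$ such that $|s|\leq\min s$ and $\Phi(t)(0)=\Phi(t')(0)$ whenever $t,t'\subseteq s$ have the same size. This family is closed under subsets. For a finite or infinite set $b\notin\cK$, let $\sigma(b)$ be its shortest initial segment outside $\cK$. Put
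\[
\cB_*=\{b\in[\w]^{<\w}\setminus\cK:|b|=\max\sigma(b)+1\},
\]
and for $0<m\in M$ put $k_M(m)=\max\{|s|:s\in\cK|M,\ \min s=m\}$.

\begin{lem}\label{rank}
$\cB_*$ is a barrier on $\w$. For every $M$ we have $\rho(\cB_*|M)=\w\cdot2$, and $\rho_{\cB_*|M}(\{m\})=\w+(k_M(m)-1)$ for $0<m\in M$.
\end{lem}

\begin{proof}
If $Y$ is infinite, its initial segment of size $\max\sigma(Y)+1$ belongs to $\cB_*$. Let $b'\subseteq b$ be members of $\cB_*$. The elements of $b$ below $\max\sigma(b)$ form a member of $\cK$, which cannot contain $\sigma(b')$. So $\max\sigma(b')\geq\max\sigma(b)$, whence $|b'|\geq|b|$ and $b'=b$.

If $p\in T(\cB_*)\setminus\cK$, then $\cB_*[p]=[\w/p]^r$ with $r=\max\sigma(p)+1-|p|$. Hence the $\sqsubseteq$-maximal members of $\cK|M$ have rank $\w$ in $T(\cB_*|M)$, and the formula for $\{m\}$ follows by induction. By Ramsey's theorem $\cK|M$ has members of every finite size. So $k_M$ is unbounded and $\rho(\cB_*|M)=\w\cdot2$.
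\end{proof}

The same recipe, with $\{s:|s|\leq\min s\}$ in place of $\cK$, gives
\[
\cC_*=\{t\subseteq\w\setminus2:|t|>t_0,\ |t|=t_{t_0}+1\}\subseteq W.
\]
This is a uniform barrier on $\w\setminus2$ of rank $\w\cdot2$, and $\rho_{\cC_*}(\{n\})=\w+(n-1)$.

The next lemma makes the unpredictability of $k_M$ precise. Its first part uses Kunen's method of building filters with an independent family \cite{Kunen}.

\begin{lem}\label{hiding}
Let $v_n:[\w]^{r_n}\to\w$ for $n\in\w$, where $r_n\geq1$. There is $M\subseteq\w\setminus1$ such that each $n$ satisfies one of the following for some $l$:
\begin{enumerate}
\item $v_n$ is constant on $[M\setminus l]^{r_n}$;
\item $v_n(t)>k_M(\min t)$ for all $t\in[M\setminus l]^{r_n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cV_0\subseteq\cV_1\subseteq\cdots$ be filters on $\w$, with $\cV_0$ the cofinite filter. They determine filters $\cV^{(r)}$ on $[\w]^r$ by $\cV^{(0)}=\{\{\emptyset\}\}$ and
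\[
H\in\cV^{(r+1)}\iff\{m:H[m]\in\cV^{(r)}\}\in\cV_{r+1}.
\]
Each $\cV^{(r)}$ contains all the sets $[\w\setminus l]^r$. Let $\cH_r$ be the countable family consisting of $\emptyset$ and the sections $(v_n^{-1}\{j\})[p]$ with $|p|=r_n-r$. If $H\in\cH_{r+1}$, then $H[m]\in\cH_r$ for all $m$.

We construct the filters $\cV_r$, together with countable sets $J_r\subseteq2^\w$ and points $x_r\in2^\w\setminus J_r$, so that:
\begin{enumerate}
\item[(i)] the sets $I_{x,n}$ with $x\notin J_r$ are independent modulo $\cV_r$, that is, each finite Boolean combination of them meets every member of $\cV_r$;
\item[(ii)] $\phi_m(x_r)$ converges to $x_{r+1}$ as $m$ runs along $\cV_{r+1}$;
\item[(iii)] $\cV^{(r)}$ decides each $H\in\cH_r$, that is, it contains $H$ or its complement.
\end{enumerate}
Start with $J_0=\emptyset$ and $x_0=\Phi(\emptyset)$. Given stage $r$, we enlarge $\cV_r$ in $\w$ steps. Each step discards finitely many of the indices $(x,n)$ with $x\notin J_r$, and keeps the remaining sets independent modulo the current filter. There are two kinds of steps.

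The first kind decides a set $Y\subseteq\w$. If adding $Y$ to the filter preserves independence, we add it. Otherwise there is a Boolean combination $I$ of remaining sets such that $I\cap Y$ misses a member of the filter. We add $I$ and discard its indices, and then $\w\setminus Y$ is in the filter. The second kind handles a point $y\in2^\w$. We choose $n$ such that $(x_r,n)$ has not been discarded, add $\{m:\phi_m(x_r)(n)\neq y(n)\}$ to the filter, and discard $(x_r,n)$.

By bookkeeping, we decide all the sets $I_{x_r,n}$ and all the sets $\{m:H[m]\in\cV^{(r)}\}$ with $H\in\cH_{r+1}$. We also handle every point of $J_r\cup\{x_r\}$ and every first coordinate of a discarded index. Let $J_{r+1}$ be the set of these points and $\cV_{r+1}$ the union of the filters obtained. Then (ii) defines $x_{r+1}$, and the steps of the second kind ensure $x_{r+1}\notin J_{r+1}$. Conditions (i) and (iii) hold at $r+1$.

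Since each $\phi_m$ is continuous, (ii) and induction show that $\Phi\rest[\w]^r$ converges to $x_r$ along $\cV^{(r)}$. By (iii), for each $n$ either $\{t:v_n(t)=j\}\in\cV^{(r_n)}$ for some $j$, or $\{t:v_n(t)>j\}\in\cV^{(r_n)}$ for all $j$.

We now choose $M=\{m_0<m_1<\cdots\}$. A \emph{promise of arity $r$} is a member of $\cV^{(r)}$. At each moment finitely many promises have been made, and they stay in force. We choose $m_i$ so that $H[m_i]$ is a promise for every current promise $H$ of positive arity, and then we make all these promises too. By induction on arity, a promise $H$ of arity $r$ made before $m_i$ is chosen satisfies $[\{m_j:j\geq i\}]^r\subseteq H$.

At step $i$, let $R$ bound the arities of the current promises and the numbers $r_0,\dots,r_i$. For each $n\leq i$, promise $\{t:v_n(t)=j\}$ if this set is in $\cV^{(r_n)}$ for some $j$, and promise $\{t:v_n(t)>R+1\}$ otherwise. All arities are still at most $R$, so the admissible choices of $m_i$ form a member of $\cV_R$. Since $x_R\notin J_R$, by (i) there is an admissible $m_i>0$ with
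\[
\phi_{m_i}(x_R)(0)\neq x_{R+1}(0).
\]
Having chosen it, we make two further promises:
\[
\{t\in[\w]^R:\phi_{m_i}(\Phi(t))(0)\neq x_{R+1}(0)\},\qquad\{t\in[\w]^{R+1}:\Phi(t)(0)=x_{R+1}(0)\}.
\]
Suppose that $s\subseteq M$ has minimum $m_i$ and at least $R+2$ elements. By these two promises, $\Phi(\cdot)(0)$ takes different values on an $(R+1)$-element subset of $s$ containing $m_i$ and on one omitting $m_i$. So $s\notin\cK$, and hence $k_M(m_i)\leq R+1$. The promises about $v_n$ now give (1) or (2), with $l=m_n$.
\end{proof}

\begin{lem}\label{mismatch}
For every $\pi:\cB_*\to\cC_*$ there is $M$ such that one of the following holds.
\begin{enumerate}
\item $\pi[\cB_*|M]$ is small.
\item There is an injection $u:M\to\w$ such that $\min\pi(b)=u(\min b)$ and $\max\pi(b)\notin u[M]$ for all $b\in\cB_*|M$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\in T(\cB_*)\setminus(\cK\cup\cB_*)$ we have $\cB_*[p]=[\w/p]^r$ for some $r\geq1$. Let $v_p(t)=\max\pi(p\cup t)$ on this set, and let $v_p$ be $0$ on the rest of $[\w]^r$. Let $M_0$ be given by Lemma \ref{hiding} for these countably many maps. Apply Lemma \ref{dichotomy} to $\pi\rest(\cB_*|M_0)$. We may assume that its second alternative holds for some $M\subseteq M_0$.

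For $m\in M$, Lemma \ref{rank} gives $\rho_{\cC_*}(\hat\pi(\{m\}))\leq\w+(k_M(m)-1)<\w\cdot2$. So $\hat\pi(\{m\})$ is a singleton $\{u(m)\}$, and
\begin{equation}\label{slow}
u(m)\leq k_M(m)\leq k_{M_0}(m).
\end{equation}
Moreover $\min\pi(b)=u(\min b)$ on $\cB_*|M$, and $u$ is finite-to-one by Lemma \ref{limits}(b).

For $b\in\cB_*|M$ let $p(b)$ be the longest initial segment of $b$ with $\hat\pi(p(b))\notin\cC_*$. Shrink $M$ so that either $p(b)\in\cK$ for all $b\in\cB_*|M$, or for none. In the first case, $t=\pi(b)$ satisfies
\[
t_1<|t|\leq|p(b)|+1\leq\min b+1.
\]
As $t_0=u(\min b)$ and $u$ is finite-to-one, $t_1$ is bounded by a function of $t_0$. So (1) holds.

Consider the second case. For $p\in T(\cB_*|M)\setminus\cK$ with $\hat\pi(p)\notin\cC_*$, let
\[
L_p=\{m\in M/p:\hat\pi(p\cup\{m\})\in\cC_*\},
\]
and let $L_p=\emptyset$ for all other $p$. For $m\in L_p$ let $w(p,m)$ be the unique element of $d(p\cup\{m\})$. Then $v_p(t)=w(p,m)$ whenever $t\in\cB_*[p]|M$ and $\min t=m\in L_p$. The map $w(p,\cdot)$ is finite-to-one by Lemma \ref{limits}(b). So if $L_p$ is infinite, alternative (1) of Lemma \ref{hiding} fails for $v_p$. By alternative (2) and \eqref{slow}, $w(p,m)>u(m)$ for all but finitely many $m\in L_p$. This is trivially true also when $L_p$ is finite.

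We can therefore choose $m_0<m_1<\cdots$ in $M$ so that $u(m_i)$ is strictly increasing and
\[
u(m_i)<w(p,m_i)<u(m_{i+1})\quad\text{whenever }p\subseteq\{m_j:j<i\}\text{ and }m_i\in L_p.
\]
For $b\in\cB_*$ contained in $\{m_i:i\in\w\}$, the number $\max\pi(b)$ is one of these values $w(p,m_i)$, with $p=p(b)$. So (2) holds for $\{m_i:i\in\w\}$.
\end{proof}

\begin{thm}\label{conjecture}
There is a Fr\'echet Franklin space that is $\cB_*$-sequentially compact and not $(\w\cdot2)$-sequentially compact, although every restriction of $\cB_*$ to an infinite set has rank $\w\cdot2$.
\end{thm}

\begin{proof}
By the base tree theorem of Balcar, Pelant and Simon (\cite{BPS}, see also \cite[Section 6]{Blass}), there is $\cT\subseteq[\w]^\w$ with the following properties. Every infinite set contains a member of $\cT$. Any two members are almost disjoint or $\subseteq^*$-comparable. Each member is almost contained in fewer than $\mathfrak h\leq\bb$ members.

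For $K\in\cT$ the families $\cC_*|(K\setminus m)$ are rich. By Theorem \ref{family}(2), choose $A_K\in\cA$ with $A_K\subseteq\cC_*|K$ that meets all of them. Let $X$ be the Franklin space of the family $\{A_K:K\in\cT\}$ on $\cC_*$.

The identity map of $\cC_*$ converges in $X$ on no $M$. As in Theorem \ref{main}, the only possible limit is $\infty$. But if $K\subseteq M$ is in $\cT$, then $A_K$ meets every $\cC_*|(M\setminus m)$. So $X$ is not $(\w\cdot2)$-sequentially compact.

To see that $X$ is $\cB_*$-sequentially compact we verify the hypothesis of Lemma \ref{few}. Given $\pi:\cB_*\to\cC_*$, take $M$ from Lemma \ref{mismatch}. If $\pi[\cB_*|M]$ is small, Theorem \ref{family}(3) applies. Otherwise choose $K\in\cT$ with $K\subseteq u[M]$, and let $M'=u^{-1}[K]$. Every $t\in\pi[\cB_*|M']$ has $\min t\in K$ and $\max t\notin K$. Suppose that $A_L$ contains infinitely many such $t$. Their minima tend to infinity by Theorem \ref{family}(1), so both $L\cap K$ and $L\setminus K$ are infinite. It follows that $K\subseteq^*L$, which holds for fewer than $\bb$ sets $L\in\cT$.

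Finally, $X$ is $2$-sequentially compact by Proposition \ref{positive}, so it is Fr\'echet.
\end{proof}

By Theorem \ref{character}, each of our examples has character at least $\bb$. The construction gives only the upper bound $\cc$, and we do not know whether the lower bound can always be attained.

\begin{que}
Is there, in \ZFC, a $2$-sequentially compact Hausdorff space of character $\bb$ that is not $3$-sequentially compact?
\end{que}

\end{document}
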